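# An Absorbing Quantum Walk for Global Optimization and the Cost of an Unknown Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover-based global optimization repeatedly searches for a point below the best value seen so far. This paper improves both the upper and the lower bound on its cost. A quantum walk is absorbed by the improving points, at a rate set by a clock that is never reset. For every objective function on $N$ points, it reaches a global minimum after at most $1.65\sqrt N+1.5\ln N+1$ expected evaluations. The best leading constant obtainable from earlier results is about $1.88$, and the usual reduction from minimization to search is shown to be unable to give less than $1.86$. Conversely, every quantum algorithm needs $(1-o(1))\sqrt N$ expected evaluations in the worst case. With a budget of $T\le(\pi/2)\sqrt N$ evaluations, its worst-case success probability is at most $\sin^2(T/\sqrt N)+o(1)$. Minimization therefore needs at least twice the budget of Grover search.

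## 1. Introduction

Quantum computers offer a quadratic speedup for unstructured search. Grover's algorithm [1] finds one marked point among $N$ with probability about $\sin^2(2T/\sqrt N)$ after $T$ queries, and Zalka [2] showed that this is optimal. The speedup carries over to global optimization, where the optimal leading constant is unknown.

Dürr and Høyer [3] used the best value found so far as a threshold, and applied the search of Boyer et al. [4] to improve it. We write $\tau$ for the number of evaluations made until the current best point is a global minimum. If the search finds one of $k$ marked points with $C\sqrt{N/k}$ expected queries, their argument bounds $\mathbb E\tau$, to leading order, by

$$
C\sqrt N\sum_{k\ge1}\frac1{(k+1)\sqrt k}=(1.860\ldots)\,C\sqrt N. \tag{1.1}
$$

Bulger et al. [5] developed this method into Grover adaptive search. Baritompa et al. [6] obtained $C\approx1.32$ numerically, and hence $2.46\sqrt N$. They also proposed a heuristic rotation schedule that continues across threshold updates, which Liu and Koehler [7] refined. Senge [8] recently reported the bound $2.1094\sqrt N$ as $N\to\infty$.

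Wang [9] replaced the shortest Grover runs in the heuristic schedule by a continuous-time quantum walk, in order to obtain better thresholds early. That walk multiplies amplitudes by a real exponential of the objective function, so it is not unitary. Gains were observed on an emulator, but no bound on the total cost was proved.

Nonunitary dynamics can be realized by measurement. Mizel [10] damped Grover's iteration with a measured ancilla; see also [11]. Fang and Heunen [12] analyzed measurement strengths of the form $b/t$ and obtained $C\approx1.01$ at $b\approx5.2$. In (1.1) this gives about $1.88\sqrt N$, the best constant we can derive from earlier work.

Here the idea of a nonunitary walk is combined with this form of damping and with a single schedule for the whole run. There are three results.

1. For every objective function, $\mathbb E\tau\le1.65\sqrt N+1.5\ln N+1$ (Theorem 3.3).
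2. Every algorithm has worst-case $\mathbb E\tau\ge(1-o(1))\sqrt N$, and success probability $s$ requires a budget of $(\arcsin\sqrt s-o(1))\sqrt N$ (Corollary 4.4). The latter doubles the bound inherited from search [2], which is the best earlier one known to us.
3. Every search routine has $C>1.001$ (Theorem 4.5), so the first result cannot be obtained through (1.1).

The walk is formulated in Section 2. The optimization algorithm is presented and analyzed in Section 3. Section 4 proves the lower bounds and compares the constants.

## 2. Absorbing quantum walk

Let $\Omega=\{1,\dots,N\}$, and let $|u\rangle$ be the uniform superposition over $\Omega$. Suppose that $k$ points are marked, with $0<k<N$, and put $p=k/N$ and $q=1-p$. The oracle applies the bit flip $X$ to a coin qubit when the position is marked.

### 2.1 One step of the walk

The step is essentially Mizel's damped iteration [10]. Given $\eta\in(-1,1)$, prepare the coin in the state

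$$
|c\rangle=\sqrt{\tfrac{1-\eta}2}\,|+\rangle+\sqrt{\tfrac{1+\eta}2}\,|-\rangle,
\qquad\text{so that}\qquad
X|c\rangle=-\eta|c\rangle+\sqrt{1-\eta^2}\,|c^\perp\rangle .
$$

Call the oracle once, and measure the coin in the basis $\{|c\rangle,|c^\perp\rangle\}$. On outcome $c^\perp$ the walk is *absorbed*, and its position is measured. Otherwise, apply $2|u\rangle\langle u|-I$ to the position.

The walk starts in $|u\rangle$. In the unnormalized branch that has not been absorbed, all unmarked points have one amplitude $\alpha/\sqrt N$ and all marked points have one amplitude $\beta/\sqrt N$. Initially $\alpha=\beta=1$. Define

$$
\mu=q\alpha+p\beta,\qquad \nu=\beta-\alpha,\qquad w=q\alpha^2+p\beta^2=\mu^2+pq\nu^2. \tag{2.1}
$$

Thus $w$ is the probability that the walk has survived. A step multiplies $\beta$ by $-\eta$ and then inverts about the mean, which gives

$$
\mu'=q\alpha-p\eta\beta,\qquad \nu'=\alpha+\eta\beta,\qquad w'=q\alpha^2+p\eta^2\beta^2. \tag{2.2}
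$$

The probability of absorption at this step is $(1-\eta^2)p\beta^2$.

### 2.2 Choice of the absorption rate

The walk carries a clock $t\ge0$. A step made at clock value $t$ uses

$$
\eta(t)=\frac{2t-5}{2t+7}. \tag{2.3}
$$

The clock then advances by $1/2$ if the walk is absorbed, and by $1$ otherwise. The strength $1-\eta^2$ is asymptotic to $12/t$. The particular form (2.3) yields an exact identity for every $p$ and every starting value of the clock.

**Theorem 2.1.** *A walk started in $|u\rangle$ at clock value $t_{\rm in}\ge0$ is absorbed with probability one. The measured position is uniform on the marked points and independent of the final clock value $t_{\rm out}$. Moreover,*

$$
\mathbb E\,t_{\rm out}^2=\frac32\Big(t_{\rm in}^2+\frac{5}{4p}-\frac14\Big). \tag{2.4}
$$

*Proof.* The marked amplitudes are equal at every step, which proves the claim about the position. Define

$$
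V=t^2w-t\mu\nu-\tfrac54(q-p)\nu^2,
$$

and let $V'$ be the same expression in $t+1,w',\mu',\nu'$. By (2.1) and (2.2), $V-V'$ is a quadratic form in $\alpha,\beta$ with the coefficients

$$
\begin{aligned}
\alpha^2:&\quad q\,[\,t^2+t-(t+1)^2+(t+1)\,]=0,\\
\alpha\beta:&\quad (q-p)\,[\,\eta(t+\tfrac72)-(t-\tfrac52)\,]=0,\\
\beta^2:&\quad p\,[\,t(t-1)-\eta^2(t+1)(t+2)\,]-\tfrac54(1-2p)(1-\eta^2).
\end{aligned}
$$

Put $z=t+\frac12$. Then $\eta=(z-3)/(z+3)$, so $2z(1+\eta^2)=(1-\eta^2)(z^2+9)/3$. The last square bracket therefore equals

$$
(z^2+\tfrac34)(1-\eta^2)-2z(1+\eta^2)=(1-\eta^2)(\tfrac23z^2-\tfrac94).
$$

It follows that

$$
V-V'=(1-\eta^2)p\beta^2\Big(\frac23z^2+\frac14-\frac5{4p}\Big).
$$

Number the steps from $0$, and put $t_i=t_{\rm in}+i$ and $z_i=t_i+\frac12$. Let $\pi_i$ be the probability of absorption at step $i$, in which case $t_{\rm out}=z_i$. Initially $w=1$ and $\nu=0$. Summing over the first $j$ steps gives

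$$
t_{\rm in}^2=V_j+\sum_{i<j}\pi_i\Big(\frac23z_i^2+\frac14-\frac5{4p}\Big). \tag{2.5}
$$

For fixed $p$, (2.1) shows that $V_j=w_j(t_j^2+O(t_j))$. In particular, $V_j\ge w_jt_j^2/2$ for large $j$. Hence (2.5) bounds both $w_jt_j^2$ and $\sum_{i<j}\pi_iz_i^2$ uniformly in $j$.

The first bound gives $w_j\to0$, so absorption is certain. The second then gives $w_jt_j^2\le\sum_{i\ge j}\pi_iz_i^2\to0$. Thus $V_j\to0$, and (2.5) becomes (2.4). ∎

## 3. The global optimization algorithm

Let $f:\Omega\to\mathbb R$ be arbitrary. Write $x\prec y$ if $f(x)<f(y)$, or if $f(x)=f(y)$ and $x<y$. The *rank* of $y$ is the number of points $x\prec y$. The point of rank $0$ is a global minimum.

A long run so far suggests that few improving points remain, and then weak absorption is appropriate. The algorithm retains this information by keeping its clock when the threshold changes.

**Algorithm 1. Minimization by an absorbing quantum walk**

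1. Choose $y\in\Omega$ uniformly and evaluate $f(y)$. Set $t\leftarrow0$ and prepare $|u\rangle$.
2. While $t\le t_{\max}$:
   - Make one step of the walk with parameter $\eta(t)$ and marked set $\{x:x\prec y\}$.
   - If the walk is absorbed at $x$, set $y\leftarrow x$, evaluate $f(y)$, set $t\leftarrow t+\frac12$, and prepare $|u\rangle$ again.
   - Otherwise, set $t\leftarrow t+1$.
3. Return $y$.

### 3.1 Sampling efficiency of the algorithm

Take $t_{\max}=\infty$ for the analysis. For $1\le k<N$, let $I_k$ indicate that $y$ has rank $k$ at some time. Define $S_N=0$ and

$$
S_k=\begin{cases}S_{k+1},&I_k=0,\\[2pt] \frac32\big(\frac1k+S_{k+1}\big),&I_k=1.\end{cases} \tag{3.1}
$$

For $1\le M\le N$, let $t^{(M)}$ be the clock value when the rank of $y$ is first less than $M$.

**Lemma 3.1.** *The $I_k$ are independent, with $\Pr(I_k=1)=1/(k+1)$, and*

$$
\mathbb E\big[(t^{(M)})^2\mid I_1,\dots,I_{N-1}\big]\le\tfrac54NS_M .
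$$

*Proof.* The first assertion is the classical law of records, whose marginals are used in [3]. The initial rank is uniform, and each later rank is uniform below its predecessor. Hence, whichever ranks above $k$ are visited, the first rank in $\{0,\dots,k\}$ is uniform on that set.

By Theorem 2.1, the next rank is independent of the clock, given the current rank. So (2.4) remains valid after conditioning on the whole sequence of ranks. A visit to rank $k$ changes the conditional second moment of the clock from $v$ to at most $\frac32(v+\frac{5N}{4k})$. The clock starts at $0$, and this is the recursion (3.1) multiplied by $5N/4$. ∎

**Lemma 3.2.** *For every $N$, we have $\mathbb ES_k\le3/k$, $\ \mathbb ES_1\le2.4$, and $\mathbb E\sqrt{S_1}\le1.4754$.*

*Proof.* The means $r_k=\mathbb ES_k$ satisfy $r_N=0$ and

$$
r_k=\frac{2k+3}{2k+2}\,r_{k+1}+\frac3{2k(k+1)} .
$$

The bound $r_{k+1}\le3/(k+1+a)$ implies $r_k\le3/(k+a)$ whenever

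$$
\frac{1-2a}{k+1+a}+\frac1k\le\frac{2-2a}{k+a}.
$$

For $a=0$ this always holds, which proves the first claim. For $a=2/7$ it reduces to $7k\ge18$, so $r_4\le0.7$.

Adding further indicators can only increase $S_1$, so we may assume $N\ge4$. Condition on which of the ranks $1,2,3$ are visited. Then $S_1$ is an increasing affine function of the independent variable $S_4$. Substituting $0.7$ for $S_4$ in (3.1) gives the following bounds.

| Visited ranks | Probability | Bound on conditional mean of $S_1$ | Square root, rounded up |
|---|---|---|---|
| none | 6/24 | 0.7 | 0.837 |
| 1 | 6/24 | 2.55 | 1.597 |
| 2 | 3/24 | 1.8 | 1.342 |
| 1, 2 | 3/24 | 4.2 | 2.050 |
| 3 | 2/24 | 1.55 | 1.245 |
| 1, 3 | 2/24 | 3.825 | 1.956 |
| 2, 3 | 1/24 | 3.075 | 1.754 |
| 1, 2, 3 | 1/24 | 6.1125 | 2.473 |

The third column has weighted mean $57.4375/24<2.4$. The fourth has weighted mean $35.409/24<1.4754$, and this bounds $\mathbb E\sqrt{S_1}$ by Jensen's inequality in each row. ∎

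**Theorem 3.3.** *Let $\tau_M$ be the number of evaluations that Algorithm 1 makes until $y$ is one of the $M$ best points. For every $N$ and every $f$,*

$$
\mathbb E\tau\le\mathbb E\tau_1\le1.65\sqrt N+\tfrac32\ln N+1,
$$

$$
\mathbb E\tau_M\le\tfrac{\sqrt{15}}2\sqrt{N/M}+\tfrac32\ln(N/M)+1\qquad(1\le M\le N).
$$

*With a finite $t_{\max}$, the returned point is a global minimum with probability at least $1-3N/t_{\max}^2$.*

*Proof.* Let $J=\sum_{k\ge M}I_k$ be the number of absorptions until the rank is less than $M$. The walk makes $t^{(M)}+J/2$ steps, and $J+1$ further evaluations read the thresholds. Therefore

$$
\tau_M\le t^{(M)}+\tfrac32J+1,\qquad \mathbb EJ=\sum_{k=M}^{N-1}\frac1{k+1}\le\ln(N/M).
$$

Lemma 3.1 and Jensen's inequality give $\mathbb Et^{(M)}\le\frac12\sqrt{5N}\,\mathbb E\sqrt{S_M}$. Both expectation bounds now follow from Lemma 3.2, since $\frac{\sqrt5}2\cdot1.4754<1.65$.

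Finally, $\mathbb E(t^{(1)})^2\le\frac54N\cdot2.4=3N$. The stopped run succeeds if $t^{(1)}\le t_{\max}$, so Markov's inequality proves the last claim. ∎

The second bound holds for all $M$ in the same run. It quantifies the early improvement of the threshold that was sought in [9].

### 3.2 Evaluation of the objective function

Each step calls the oracle that compares $f(x)$ with a stored threshold once. This is the cost of one Grover rotation, the usual unit in this literature. The additional work is the preparation and measurement of one qubit.

The lower bounds allow more. An *evaluation* is any unitary

$$
O_f=\sum_{x\in\Omega}|x\rangle\langle x|\otimes W_{x,f(x)}, \tag{3.2}
$$

where the workspace unitaries $W_{x,v}$ are chosen by the algorithm and may change from call to call. This covers reading $f(x)$, comparing it with a classical or quantum threshold, and applying a phase $e^{i\gamma f(x)}$. It also covers a damping factor such as that of [9], realized as one outcome of a measurement. An oracle that compares two unevaluated points at unit cost is not of this form.

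## 4. Lower bounds and comparison

### 4.1 The cost of an unknown threshold

Consider any algorithm that alternates evaluations (3.2) with operations independent of $f$, including measurements. After $j$ evaluations it announces a classical candidate $y_j$, for $j=0,1,\dots$. Let $\tau$ be the first $j$ for which $y_j$ is a global minimum.

We purify the algorithm, copying each $y_j$ into a fresh register that is never touched again. An algorithm that halts is padded with trivial evaluations.

The proof is a hybrid argument [13] that tracks an angle, as in [2, 14]. Measuring knowledge of a point by averaging over its location is related to the methods of [15, 16]. The new feature is a long chain of inputs, each obtained from the previous one by inserting a better point. Progress requires amplitude both on points not yet inserted and on the current minimum. The algorithm does not know its place in the chain, so it must divide its amplitude between these two uses.

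**The inputs.** Fix $A>0$ and an integer $L\ge64$. Let $N\ge L$ and $T\le A\sqrt N$. Choose $x_1,\dots,x_L$ independently and uniformly from $\Omega$, and define

$$
f_m(x)=\begin{cases}-\max\{i\le m:x_i=x\},&x\in\{x_1,\dots,x_m\},\\ x,&\text{otherwise.}\end{cases}
$$

Each $f_m$ is injective and has minimizer $x_m$. The functions $f_m$ and $f_{m+1}$ differ only at $x_{m+1}$. The input is $f_m$ with $m$ uniform in $\{1,\dots,L\}$. Put

$$
s_j=\Pr(\tau\le j),\qquad h=N^{-1/2},\qquad \delta=\sqrt{(T+2)/N}=O(N^{-1/4}).
$$

Throughout this subsection, implied constants depend only on $A$ and $L$.

**The space.** Let $\mathcal K$ consist of the tuples $\Phi=(\phi_1,\dots,\phi_L)$, where $\phi_m$ is a function of $x_1,\dots,x_m$ with values in the state space of the algorithm. Its norm is given by $\|\Phi\|^2=\frac1L\sum_m\mathbb E\|\phi_m\|^2$. The states on the inputs $f_1,\dots,f_L$ just after $y_j$ is announced form a unit vector $\Psi_j\in\mathcal K$. Define the contraction $B$ by

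$$
(B\Phi)_m=\mathbb E_{x_{m+1}}\phi_{m+1}\quad(m<L),\qquad (B\Phi)_L=0 .
$$

The operator $B^*B$ annihilates the first component and averages each other component $\phi_m$ over $x_m$. It is therefore an orthogonal projector.

Suppose that $Z$ acts on component $m$ by an orthogonal projector $Z_m(x_1,\dots,x_m)$. Call $Z$ *$\ell$-sparse* if $\sum_{x_m\in\Omega}Z_m\le\ell I$ for all $m$ and all $x_1,\dots,x_{m-1}$.

**Lemma 4.1.** *If $Z$ is $\ell$-sparse, then $\|BZ\|\le\sqrt{\ell/N}$. Moreover, for $\|\Phi\|\le1$ and $0\le\rho\le1$,*

$$
\sqrt{1-\rho^2}\,\|Z\Phi\|\le\|(I-\rho B)\Phi\|+\sqrt{\ell/N}. \tag{4.1}
$$

*Proof.* Fix $m$ and $x_1,\dots,x_{m-1}$, and write $x=x_m$. For a unit vector $v$, the Cauchy–Schwarz inequality gives

$$
\Big|\frac1N\sum_x\langle v,Z_m\phi_m\rangle\Big|^2
\le\Big(\frac1N\sum_x\|Z_mv\|^2\Big)\mathbb E_x\|\phi_m\|^2
\le\frac\ell N\,\mathbb E_x\|\phi_m\|^2 .
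$$

This proves the first claim. Put $a=\|\Phi\|$ and $b=\|B\Phi\|\le a$. Then

$$
\|Z\Phi\|\le\|(I-B^*B)\Phi\|+\|ZB^*\|\le\sqrt{a^2-b^2}+\sqrt{\ell/N}.
$$

Also $\|(I-\rho B)\Phi\|\ge a-\rho b$, and

$$
(a-\rho b)^2-(1-\rho^2)(a^2-b^2)=(\rho a-b)^2\ge0.
$$

Together these give (4.1). ∎

**The progress measure.** We use three commuting projectors. On component $m$ they select the following events.

- $P$: the query register holds $x_m$. This projector is $1$-sparse.
- $Q$: the query register holds one of $x_1,\dots,x_m$.
- $R_j$: the point $x_m$ is among $y_0,\dots,y_j$. This projector is $(j+1)$-sparse.

All three commute with evaluations, and $s_j=\|R_j\Psi_j\|^2$. Put

$$
B_j=B(I-R_j),\qquad n_j(\rho)=\|(I-\rho B_j)\Psi_j\|.
$$

Lemma 4.1 gives $\|B-B_j\|\le\delta$ for $j\le T$. Let $\rho_j$ be the largest $\rho\in[0,1]$ with $n_j(\rho)\le1-\rho^2$, and set $\sigma_j=\sqrt{1-\rho_j^2}$.

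This is well defined because $n_j(0)=1$. The last component alone gives $n_j(\rho)\ge L^{-1/2}$. Hence $\rho_j<1$, and by continuity

$$
n_j(\rho_j)=\sigma_j^2\ge L^{-1/2}. \tag{4.2}
$$

In particular, division by $\sigma_j$ changes an error term only by a constant factor.

**Lemma 4.2.** *For $j<T$, put $e_j=h\delta+h\sqrt{s_{j+1}-s_j}$. Then*

$$
\arcsin\sigma_{j+1}-\arcsin\sigma_j\le h+O(e_j),\qquad
\sigma_{j+1}-\sigma_j\le h(1-s_j)+O(e_j).
$$

*Proof.* Drop the index $j$ from $\rho,\sigma,s,R$ and $\Psi=(\psi_1,\dots,\psi_L)$. Define

$$
\Delta=(I-\rho B_j)\Psi,\qquad a=\|(I-Q)\Delta\|/\sigma,\qquad d=\|P(I-R)\Psi\| .
$$

By (4.2), $\|\Delta\|=\sigma^2$.

*Step 1: two constraints on $d$.* The projector $R+P(I-R)$ is $(j+2)$-sparse. So (4.1) gives $\sigma\sqrt{s+d^2}\le\sigma^2+2\delta$, and hence

$$
s+d^2\le\sigma^2+O(\delta). \tag{4.3}
$$

Let $Q^-$ be defined like $Q$, using only $x_1,\dots,x_{m-1}$. Then $QB=BQ^-$, and $Q-Q^-$ is $1$-sparse. Thus $\|BQ-QB\|\le h$. Applying (4.1) with $Z=P$ and $\Phi=Q\Psi$ gives

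$$
\sigma d\le\sigma\|PQ\Psi\|\le\|(I-\rho B)Q\Psi\|+h\le\|Q\Delta\|+2h+\delta .
$$

Since $\|Q\Delta\|^2+\sigma^2a^2=\sigma^4$, we obtain

$$
a^2+d^2\le\sigma^2+O(\delta). \tag{4.4}
$$

*Step 2: the evaluation.* Let $\mathcal O$ act as $O_{f_m}$ on component $m$. Then

$$
(I-\rho B_j)\mathcal O\Psi=\mathcal O\Delta+\rho\Gamma,
\qquad \Gamma=(\mathcal OB_j-B_j\mathcal O)\Psi .
$$

Here $\Gamma_L=0$, and for $m<L$,

$$
\Gamma_m=\frac1N\sum_{x_{m+1}\in\Omega}(O_{f_m}-O_{f_{m+1}})\big((I-R)\Psi\big)_{m+1}.
$$

The difference of the two oracles has norm at most $2$. It is supported on the subspace where the query register holds $x_{m+1}$. The summands are therefore orthogonal, which gives $\|\Gamma\|\le2hd$. At most $L$ summands survive the projector $Q$, so $\|Q\Gamma\|\le2\sqrt L\,h^2$.

As $Q$ commutes with $\mathcal O$, it follows that $|\langle\mathcal O\Delta,\Gamma\rangle|\le2h\sigma ad+O(h^2)$. Using $\sqrt{\sigma^4+v}\le\sigma^2+v/(2\sigma^2)$, we get

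$$
\|(I-\rho B_j)\mathcal O\Psi\|\le\sigma^2+\rho\big(2had/\sigma+O(h^2)\big). \tag{4.5}
$$

*Step 3: the announcement.* The operations that follow, including the writing of $y_{j+1}$, are independent of the input and do not touch $y_0,\dots,y_j$. They commute with $B_j$ and preserve the left side of (4.5).

The projector $Z=R_{j+1}-R_j$ is $1$-sparse, and $B_j-B_{j+1}=BZ$. Moreover,

$$
\|BZ\Psi_{j+1}\|\le h\|Z\Psi_{j+1}\|=h\sqrt{s_{j+1}-s_j}.
$$

Consequently $n_{j+1}(\rho)\le1-\rho^2+\rho\varepsilon$ for a number $\varepsilon\ge0$ with

$$
\varepsilon\le2had/\sigma+O(e_j).
$$

*Step 4: the change in $\rho$.* We claim that $\rho_{j+1}\ge\rho-\varepsilon$. This is clear if $\varepsilon\ge\rho$. Otherwise put $\rho'=\rho-\varepsilon$. The function $n_{j+1}$ is convex and equals $1$ at zero, so

$$
n_{j+1}(\rho')\le\frac{\rho'}\rho(1-\rho^2+\rho\varepsilon)+1-\frac{\rho'}\rho=1-\rho'^2,
$$

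which proves the claim.

Both $\arccos\rho$ and $\sqrt{1-\rho^2}$ are concave and decreasing on $[0,1]$. Their tangent lines at $\rho$ give

$$
\arcsin\sigma_{j+1}-\arcsin\sigma\le h\frac{2ad}{\sigma^2}+O(e_j),\qquad
\sigma_{j+1}-\sigma\le h\frac{2\rho ad}{\sigma^2}+O(e_j).
$$

By (4.4), $2ad\le\sigma^2+O(\delta)$, which proves the first inequality of the lemma. By (4.4) and then (4.3),

$$
2\rho ad\le\rho^2a^2+d^2\le\sigma^2(\rho^2+d^2)+O(\delta)\le\sigma^2(1-s)+O(\delta),
$$

which proves the second. ∎

**Theorem 4.3.** *On the input distribution above, every algorithm satisfies*

$$
\sqrt{\Pr(\tau\le T)}\le\min\left\{\sin\min\Big(\frac T{\sqrt N},\frac\pi2\Big),\ \frac{\mathbb E\min(\tau,T)}{\sqrt N}\right\}+5L^{-1/4}+O(N^{-1/4}).
$$

*Proof.* All components of $\Psi_0$ are the same constant vector, and $\|B-B_0\|\le h\le L^{-1/2}$. Hence $n_0(\rho)\le1-\rho+2L^{-1/2}$. At $\rho=1-4L^{-1/2}\ge\frac12$, this is at most $1-\rho^2$. So $\sigma_0^2\le8L^{-1/2}$, and

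$$
\sigma_0\le\arcsin\sigma_0\le\tfrac\pi2\sigma_0\le5L^{-1/4}.
$$

By the Cauchy–Schwarz inequality,

$$
\sum_{j<T}e_j\le Th\delta+h\sqrt T=O(N^{-1/4}).
$$

Also $\sum_{j<T}(1-s_j)=\mathbb E\min(\tau,T)$. Summing the two inequalities of Lemma 4.2 therefore bounds $\sigma_T$ by the right side of the theorem. Finally, (4.1) with $Z=R_T$ gives $\sqrt{s_T}\le\sigma_T+O(\delta)$. ∎

**Corollary 4.4.** *As $N\to\infty$, every algorithm has $\mathbb E\tau\ge(1-o(1))\sqrt N$ on some injective $f$. If an algorithm makes at most $T$ evaluations and returns the minimizer of every injective $f$ with probability at least a fixed $s\in(0,1]$, then*

$$
T\ge(\arcsin\sqrt s-o(1))\sqrt N .
$$

*Proof.* For the second claim, we may assume $T\le2\sqrt N$. Apply Theorem 4.3 with $A=2$, and let first $N$ and then $L$ tend to infinity.

For the first claim, we may assume $\mathbb E\tau\le\sqrt N$ on every injective input. With $T=\lfloor A\sqrt N\rfloor$ and $A>1$, Markov's inequality gives $s_T\ge1-1/A$. On the input distribution, Theorem 4.3 then yields

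$$
\mathbb E\tau/\sqrt N\ge\sqrt{1-1/A}-5L^{-1/4}-O(N^{-1/4}).
$$

Let $N$, and then $A$ and $L$, tend to infinity. ∎

Suppose instead that a threshold separating the minimum from all other values is known. Then a budget of about $\frac12\arcsin\sqrt s\,\sqrt N$ suffices [1], and the expected cost can be reduced to $(\pi/8+1/4+o(1))\sqrt N\approx0.643\sqrt N$ [12]. Not knowing the threshold is thus provably costly in both measures.

### 4.2 The limit of the reduction to search

We use a result of Chirre, Dimitrov, Quesada-Herrera and Sousa [17, Theorem 1(c)]. Let $F$ be a real entire function of exponential type at most $2\pi$ that is nonnegative and integrable on $\mathbb R$, increasing on $(-\infty,0)$, and decreasing on $(0,\infty)$. Then $\int_{\mathbb R}F\ge1.275\,F(0)$.

**Theorem 4.5.** *Let $C,C'\ge0$ be constants. Suppose that, for arbitrarily large $N$, some algorithm finds a marked point with at most $C\sqrt{N/k}+C'$ expected queries for every marked set of every size $k\ge1$. Then $C\ge1.275\,\pi/4>1.001$.*

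*Proof.* Let $g$ be an even entire function of exponential type at most $b$, nonnegative and integrable on $\mathbb R$, with $g(0)=0$. The function $F(x)=\int_x^\infty g(\varphi)\,d\varphi/\varphi$ is even and entire of type at most $b$. It decreases on $(0,\infty)$, and $\int_{\mathbb R}F=2\int_0^\infty g$. After rescaling, the cited result gives

$$
b\int_0^\infty g(\varphi)\,d\varphi\ge1.275\,\pi\int_0^\infty\frac{g(\varphi)}\varphi\,d\varphi. \tag{4.6}
$$

Mark each point independently with probability $p=\sin^2\varphi$. Let $g_j(\varphi)$ be the probability of halting with a marked point after exactly $j$ queries. By the polynomial method [18], it is a polynomial in $p$ of degree at most $2j+1$. It vanishes at $p=0$.

Put $\omega(\varphi)=\sin^2\varphi/\varphi^2$. Apply (4.6) to $g=\omega g_j$ with $b=4j+4$, and sum over $j$. With $K$ the number of marked points and $G=\mathbb E[\sqrt{N/K};\,K\ge1]$, this gives

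$$
4C\int_0^\infty\omega G\,d\varphi+O(1)\ge1.275\,\pi\int_0^\infty\omega\,\frac{1-(1-p)^N}{\varphi}\,d\varphi. \tag{4.7}
$$

The interval $[N^{-1/2},1]$ contributes $\frac12\ln N-O(1)$ to the integral on the right.

For $K\ge1$, the quantity $1/K$ is at most $2/(K+1)$, and also at most $1/(K+1)+3/((K+1)(K+2))$. For the binomial variable $K$,

$$
\mathbb E\frac1{K+1}\le\frac1{Np},\qquad \mathbb E\frac1{(K+1)(K+2)}\le\frac1{(Np)^2}.
$$

Jensen's inequality and the trivial bound $G\le\sqrt N$ now give

$$
G\le\min\Big\{\sqrt N,\ \ p^{-1/2}\Big(1+\frac2{Np}\Big),\ \ \sqrt{2/p}\Big\}.
$$

Use these three bounds on $[0,N^{-1/2}]$, $[N^{-1/2},1]$ and $[1,\infty)$, respectively. The integral on the left of (4.7) is then at most $\frac12\ln N+O(1)$. Letting $N\to\infty$ proves the theorem. ∎

The search constant of Fang and Heunen is therefore within about one percent of the optimum, and the bound (1.1) can never fall below $1.86\sqrt N$.

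### 4.3 Comparison of constants

The table lists coefficients of $\sqrt N$ in bounds on the worst-case value of $\mathbb E\tau$.

| Method | Coefficient |
|---|---|
| Dürr and Høyer [3] | 11.25 |
| Baritompa et al. [6], numerical | 2.46 |
| Senge [8] | 2.1094 |
| Search of Fang and Heunen [12], inserted in (1.1) | about 1.88 |
| Any search routine inserted in (1.1), by Theorem 4.5 | more than 1.86 |
| **Algorithm 1, by Theorem 3.3** | **at most 1.65** |
| **Any quantum algorithm, by Corollary 4.4** | **at least 1** |

## 5. Concluding remarks

An absorbing quantum walk with a single clock lowers the proved cost of global minimization to $1.65\sqrt N+O(\log N)$ expected evaluations, with no assumption on the objective function. The analysis rests on an exact second-moment identity that can be iterated across threshold updates. The lower bound shows that an unknown threshold at least doubles the budget needed for any fixed success probability.

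The optimal constant is not determined here. For the expected cost it lies between $1$ and $1.65$. The upper bound uses Jensen's inequality, so it need not be sharp even for Algorithm 1. It also remains open whether keeping the thresholds in superposition, which the lower bound permits, can reduce the cost further.
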